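\documentclass[letterpaper, 11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\heading}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newcommand{\stmt}[1]{\par\smallskip{\bf #1}\ \ignorespaces}
\newcommand{\pf}{\par{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Hard Examples for General Resolution and\\[0.3cm]
Exact Proof Exponents in Exact Phase Transitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\small{\bf Abstract.} This paper studies the resolution complexity of
Model RB/RD, two random CSP models with $n$ variables, domain size
$d=n^{\alpha}$ and exactly known thresholds. Xu and Li proved that their
instances need tree-like refutations of size $2^{\Omega(n)}$. The corresponding
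bound for general resolution is $2^{\Omega(n/d)}$, which is trivial for
$\alpha\geq1$. We first prove that general resolution needs size $2^{\Omega(n)}$
for all values of the parameters. This holds for the direct encoding, and for
every other encoding whose Boolean variables each describe a single CSP variable.
For the log encoding, the bound is then raised to $2^{\Omega(n\log n)}$, which is
optimal up to the constant in the exponent. Finally, we determine the exponent
for tree-like resolution in the direct encoding. For constraints of arity $k$ at
$\rho>1$ times the threshold density, the smallest tree-like refutation almost
surely has size $d^{(\gamma+o(1))n}$, where $\gamma=(1-1/k)(k\rho)^{-1/(k-1)}$.}
\end{quotation}

\heading{1. Introduction}
Random instances near a satisfiability threshold are a standard source of
benchmarks, and resolution lower bounds give a rigorous explanation of their
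hardness. The strength of this explanation depends on the proof system. Tree-like
resolution describes backtracking search. General resolution may reuse a derived
clause, and it is the system needed to describe solvers that learn clauses. For
random 3-SAT, Chv\'atal and Szemer\'edi [7] proved an exponential lower bound for
general resolution. Similar results for random constraint satisfaction problems
(CSPs) with a fixed domain were obtained by Mitchell [12] and by Molloy and
Salavatipour [13].

Less is known when the domain grows. Model RB, introduced by Xu and Li [16], has
$n$ variables with $d=n^{\alpha}$ values each, and its threshold is known exactly.
In [18], the same authors showed that Model RB and its variant Model RD almost
surely need tree-like refutations of size $2^{\Omega(n)}$. Their proof finds a
clause of width $\Omega(n)$ in every refutation and applies a size-width relation
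of Ben-Sasson and Wigderson [4]. For general resolution, this method suffers from
the fact that the usual CNF encoding has $nd$ variables. It gives only
$2^{\Omega(n/d)}$ (see [18] and [11, Theorem 2.2]), and so it gives nothing once
$\alpha\geq1$. Frieze and Molloy [9] obtained a bound of the same form for random
binary CSPs with large domains. To our knowledge, these are the best bounds proved
for the two models. More recently, Xu and Zhou [19] argued that a version of Model
RB cannot be solved in time $O(d^{cn})$ for any $c<1$. Their argument rests on an
assumption about the form of algorithms, which has been disputed [6], and we make
no use of it. The resolution bounds of Fang et al.\ [8] concern a different
ensemble, namely random CNF formulas of logarithmic width.

The difficulty caused by large domains is familiar from the problem of refuting
the existence of a $t$-clique in a random graph on $v$ vertices. There, bounds
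$v^{\Omega(t)}$ are known for tree-like resolution [5], for regular resolution [2]
and for the binary encoding [10]. For general resolution in the usual encoding,
Pang [14] proved $\exp(\Omega(t^{1-\varepsilon}))$ for polynomially large $t$.
These results are about dense graphs and do not cover Model RB/RD, in which a
variable has only $O(\log n)$ neighbours. We are thus led to ask
{\em whether Model RB/RD stays exponentially hard when derived clauses can be
reused, and what the true size of its tree-like refutations is.}

In this paper, we answer both questions. We will first prove a lower bound of
$2^{\Omega(n)}$ for general resolution, for every $\alpha>0$ and for a broad class
of encodings (Theorem 3). This removes the tree-like restriction from the main
theorem of [18]. For the log encoding we will obtain the optimal order
$2^{\Theta(n\log n)}$ (Theorem 4). We will then show that the tree-like complexity
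studied in [18] is $d^{(\gamma+o(1))n}$ for an explicit constant $\gamma$
(Theorem 6). For binary constraints just above the threshold, this is about
$d^{n/4}$.

\heading{2. Model RB and Model RD}
Fix an integer $k\geq2$ and constants $\alpha>0$, $r>0$ and $0<p<1$. An instance
$P$ has variables $1,\ldots,n$, each with domain $[d]=\{0,\ldots,d-1\}$, where
$d=n^{\alpha}$. It has $m=rn\ln n$ independent constraints. The {\it scope} of
each constraint is a uniformly random set of $k$ variables. The two models differ
in how the incompatible tuples of a constraint are chosen.

\stmt{Model RB:} The incompatible tuples form a uniformly random set of $pd^{k}$
tuples.

\stmt{Model RD:} Each of the $d^{k}$ tuples is incompatible independently with
probability $p$.

\smallskip
As usual, we treat $d$, $m$ and $pd^k$ as integers. {\it Almost surely} means with
probability $1-o(1)$ as $n\to\infty$. Constants may depend on $k,\alpha,r,p$, and
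$n$ is always assumed to be large.

\stmt{Theorem 1} (Xu and Li [16, 18]) Let $r_{cr}=-\alpha/\ln(1-p)$, and suppose
that $\alpha>1/k$ and $k\geq1/(1-p)$. Then $P$ is almost surely satisfiable if
$r<r_{cr}$, and almost surely unsatisfiable if $r>r_{cr}$.

\smallskip
Our results will not need the two side conditions of Theorem 1. It is convenient
to put
\[
q=1-p,\qquad \ell=\frac{\ln d}{\ln(1/q)},\qquad \rho=\frac{r}{r_{cr}}.
\]
Then $\ell=\Theta(\ln n)$, $q^{\ell}=1/d$ and $m=\rho\ell n$. The expected number
of solutions is $d^{(1-\rho)n}$, so $P$ is almost surely unsatisfiable whenever
$\rho>1$.

The {\it direct encoding} of $P$, which is the one used in [18], has a Boolean
variable $z_{j,a}$ for the statement that $j$ takes the value $a$. It consists of
the domain clauses $\bigvee_a z_{j,a}$, the at-most-one clauses
$\neg z_{j,a}\vee\neg z_{j,a'}$ for $a\neq a'$, and a conflict clause of $k$
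negative literals for each incompatible tuple. The {\it log encoding} writes each
value with $b=\lceil\log_2d\rceil$ bits. It has a clause of width $kb$ for each
incompatible tuple, and a clause of width $b$ for each variable and each bit string
that is not a value. The {\it size} of a refutation is its number of clauses.

\stmt{Theorem 2} (Xu and Li [18]) Almost surely, every tree-like refutation of the
direct encoding of $P$ has size $2^{\Omega(n)}$, and every resolution refutation of
it has size $2^{\Omega(n/d)}$.

\smallskip
Call a CNF formula a {\it local encoding} of $P$ if its Boolean variables can be
interpreted, each as a function of one CSP variable, so that every clause either
holds for all $x\in[d]^n$ or holds for all $x$ satisfying one particular
constraint. The direct, log, order and support encodings are local. So is the
direct encoding with its domain clauses split by auxiliary variables meaning
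$x_j>a$.

We will use the following notation. A partial assignment is a set of pairs $(i,a)$.
It is {\it consistent} if it satisfies every constraint whose scope it covers. Two
distinct variables are {\it neighbours} if they share a constraint. For a set $U$
of variables, $m(U)$ is the number of constraints with scope inside $U$, and
$\deg_j(U)$ is the number of constraints that contain $j$ and have all their other
variables in $U$. For a partial assignment $\tau$ with domain $U$, we write
$\deg_j(\tau)=\deg_j(U)$. If $\sigma\subseteq\tau$ and $\tau$ does not assign $j$,
then $N_j(\tau|\sigma)$ is the set of values $a$ such that $\tau\cup\{(j,a)\}$
satisfies all the constraints counted by $\deg_j(\tau)$ but not by
$\deg_j(\sigma)$. We write $N_j(\tau)=N_j(\tau|\emptyset)$.

\heading{3. General Resolution Lower Bounds for Model RB/RD}
The goal of this section is the following result.

\stmt{Theorem 3} For all $k,\alpha,r,p$ there is a constant $c>0$ such that, for a
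random instance $P$ of Model RB/RD, almost surely every resolution refutation of
every local encoding of $P$ has size at least $2^{cn}$.

\smallskip
The proof has the classical form of a random restriction argument [3]. The
restriction removes all complex clauses from a short refutation, while a complexity
measure as in [4, 12, 18] shows that one must remain. The obstacle is that a clause
may leave many values open for a variable $j$, and yet all of them may conflict
with certain values of the neighbours of $j$. We will see that, for each clause,
all such conflicts involve a small set of exceptional pairs $(i,a)$. Our main step
is to thin out the domains at random before restricting. With probability
$1-e^{-\Omega(n)}$, only a small multiple of $n/\ln n$ exceptional pairs survive,
and each of them affects only $O(\ln n)$ variables.

For a binomial random variable $Z$ with mean $\mu$, we use the Chernoff bounds
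\begin{equation}\label{chernoff}
\Pr[|Z-\mu|>\eta\mu]\leq2e^{-\eta^2\mu/3}\quad(0<\eta<1),\qquad
\Pr[Z\geq t]\leq(e\mu/t)^{t}\quad(t>0).
\end{equation}
We begin with some standard properties of the scopes. Part (b) is a form of the
sparseness lemma of [18].

\stmt{Lemma 1} (a) There is a constant $K$ such that, with $\Delta=K\ln n$, almost
surely every variable lies in at most $\Delta$ constraints and has at most $\Delta$
neighbours, and no two variables share more than two constraints.

(b) For every $\beta>0$ there is $\delta>0$ such that almost surely, in every set
$J$ of at most $\delta n$ variables, at least half of the members lie in at most
$\beta\ell$ constraints that contain another member of $J$.

(c) Almost surely, uniformly over all sets $J$ and $U$ of variables,
\[
\sum_{j\in J}\deg_j(U)=k\rho\ell\,|J|\left(\frac{|U|}{n}\right)^{k-1}
+O(n\ln^{3/4}n).
\]
In particular, $m(U)=\rho\ell n(|U|/n)^k+o(\ell n)$.

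\pf (a) The number of constraints containing a given variable is binomial with mean
$kr\ln n$. By (\ref{chernoff}), it exceeds $(K/k)\ln n$ with probability at most
$n^{-2}$ if $K$ is large. The expected number of pairs of variables sharing three
constraints is at most $n^2m^3(k/n)^6=o(1)$.

(b) Put $\beta'=\beta/(2k)$, and choose $\delta<1$ with
$e\rho k^2\sqrt{\delta}\leq\beta'$. If a set $J$ of size $s$ violates the claim,
then at least $\beta'\ell s$ scopes contain two members of $J$. A single scope does
so with probability at most $(ks/n)^2$. By (\ref{chernoff}), the probability that
some set of size $s\leq\delta n$ violates the claim is at most
\[
\left(\frac{en}{s}\right)^{s}\left(\frac{e\rho k^2s}{\beta'n}\right)^{\beta'\ell s}
\leq\left(e\left(\frac sn\right)^{\beta'\ell/2-1}\right)^{s}
\leq\left(e\,\delta^{\beta'\ell/2-1}\right)^{s}.
\]
The sum over $s\geq1$ is $o(1)$, because $\ell\to\infty$.

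(c) The left side is a sum of $m$ independent terms in $[0,k]$, one for each
constraint. Each term has mean $|J|(k/n)((|U|/n)^{k-1}+O(1/n))$. By Hoeffding's
inequality, a deviation of $n\ln^{3/4}n$ has probability
$\exp(-\Omega(n\sqrt{\ln n}))$, and there are only $4^n$ pairs $J,U$. The last
statement follows from $k\,m(U)=\sum_{j\in U}\deg_j(U)$. \done

The next lemma is about the incompatible tuples. For $W\subseteq[d]$ and
$s=\deg_j(\tau)-\deg_j(\sigma)$, consider the estimate
\begin{equation}\label{typical}
(1-\eta)q^{s}|W|\leq|W\cap N_j(\tau|\sigma)|\leq(1+\eta)q^{s}|W|.
\end{equation}
It cannot hold for all $W$, since $W$ may be the complement of $N_j(\tau|\sigma)$.
However, for each $W$ a small set of pairs meets all the exceptions. This idea comes
from the neighbour-denseness lemmas of Atserias et al.\ [2], which are also used
in [14].

\stmt{Lemma 2} Fix $0<\eta<1$.

(a) Let $\mathcal W$ be a family of $n^{O(1)}$ subsets of $[d]$, each of size at
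least $d^{1/3}$, chosen independently of $P$. Almost surely, (\ref{typical}) holds
with $\sigma=\emptyset$ for all $j$, all $W\in\mathcal W$ and all $\tau$ that do not
assign $j$ and have $\deg_j(\tau)\leq\ell/10$.

(b) Let $1\leq L=L(n)\leq\ell$. Almost surely, for every $j$, every $\sigma$ that
does not assign $j$ and every $W\subseteq[d]$ with $|W|\geq q^{-L}\ln^3n$, there is
a set $Q$ with the following properties. It consists of at most $q^{-L}\ln^4n$ pairs
$(i,a)$ with $i$ a neighbour of $j$. Moreover, (\ref{typical}) holds for every
$\tau\supseteq\sigma$ that does not assign $j$ and satisfies $s\leq L$ and
$(\tau\setminus\sigma)\cap Q=\emptyset$.

\pf Fix scopes satisfying Lemma 1(a), and fix $j$. We show that in Model RD each
statement fails for $j$ with probability $\exp(-\Omega(\ln^5n))$. The Appendix
transfers this to Model RB. A union bound over $j$ then proves the lemma.

Only the values on the neighbours of $j$ matter, so we may assume that $\sigma$ and
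$\tau$ assign no other variables. There are at most
$(d+1)^{\Delta}=\exp(O(\ln^2n))$ such assignments. For fixed $\sigma,\tau,W$, the
quantity $|W\cap N_j(\tau|\sigma)|$ is binomial with parameters $|W|$ and $q^s$. In
(a) its mean is at least $d^{1/3-1/10}$, so (\ref{chernoff}) and a union bound
suffice.

For (b), fix $\sigma$ and $W$, and let $w=|W|$. Call $\tau$ {\it deviant} if
$s\leq L$ and (\ref{typical}) fails. A deviant $\tau$ has $s\geq1$, so
$\tau\setminus\sigma$ is nonempty. Let $M=\lceil q^{-L}\ln^2n\rceil$, and consider
$\tau_1,\ldots,\tau_M\supseteq\sigma$ such that the sets $\tau_h\setminus\sigma$ are
pairwise disjoint. A constraint used in both $N_j(\tau_h|\sigma)$ and
$N_j(\tau_{h'}|\sigma)$ contains a variable $i\neq j$ that $\sigma$ does not assign.
If $h\neq h'$, then $\tau_h$ and $\tau_{h'}$ give $i$ different values. So the $M$
sets $N_j(\tau_h|\sigma)$ depend on different tuples and are independent. Since
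$q^Lw\geq\ln^3n$, the probability that $M$ such assignments exist and are all
deviant is at most
\[
\left(\exp(O(\ln^2n))\cdot2e^{-\eta^2q^Lw/3}\right)^{M}
\leq e^{-\eta^2q^LwM/4}\leq e^{-\eta^2w(\ln n)^2/4}.
\]
There are at most $d^w$ sets of size $w$. Summing over $\sigma$, $W$ and
$w\geq\ln^3n$ gives $\exp(-\Omega(\ln^5n))$.

Outside this event, take a maximal family of deviant assignments whose sets
$\tau\setminus\sigma$ are pairwise disjoint, and let $Q$ be the union of these sets.
Then $|Q|\leq M\Delta\leq q^{-L}\ln^4n$. By maximality, $\tau\setminus\sigma$ meets
$Q$ for every deviant $\tau$. \done

For the rest of this section and the next, let $\delta$ be the constant of
Lemma 1(b) for $\beta=1/20$. We assume that $P$ satisfies the conclusions of
Lemma 1, and those of Lemma 2 with $\eta=1/4$, $L=\ell/10$ and $[d]\in\mathcal W$.

A {\it box} is a product $T=T_1\times\cdots\times T_n$ of subsets of $[d]$. In a
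local encoding, the assignments $x\in[d]^n$ falsifying a clause $C$ form a box
$T(C)$. Its $j$th factor is the set of values that falsify all literals of $C$
belonging to $j$. If $C$ is derived from $C'$ and $C''$, then
$T(C)\subseteq T(C')\cup T(C'')$. We need two definitions.

\stmt{Definition 1} Let $D_1,\ldots,D_n\subseteq[d]$. A partial assignment $\tau$ is
{\it admissible} for $j$ if it does not assign $j$, all its values satisfy
$\tau(i)\in D_i$, and $\deg_j(\tau)\leq\ell/10$. The variable $j$ is {\it flexible}
in a box $T$ if $T_j\cap D_j\cap N_j(\tau)\neq\emptyset$ for every $\tau$ admissible
for $j$. Otherwise it is {\it rigid} in $T$.

\stmt{Definition 2} A set $A$ of variables is {\it sparse} if every variable $j$
lies in at most $\ell/20$ constraints that meet $A\setminus\{j\}$. A
{\it restriction} is a consistent assignment $\sigma$ to a sparse set $A$, with
$\sigma(i)\in D_i$ for all $i\in A$. We write $X_\sigma$ for the set of all
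$x\in D_1\times\cdots\times D_n$ that extend $\sigma$.

\stmt{Lemma 3} Suppose that every variable is flexible in $[d]^n$, and let $\sigma$
be a restriction. Then every refutation of a local encoding of $P$ contains a clause
$C$ such that $T(C)$ meets $X_\sigma$ and at least $\delta n/4$ variables are rigid
in $T(C)$.

\pf Let $A$ be the domain of $\sigma$. Say that a set $S$ of variables outside $A$
{\it excludes} $C$ if every $x\in T(C)\cap X_\sigma$ violates a constraint with
scope inside $A\cup S$. Let $\mu(C)$ be the least size of such a set. Initial
clauses have $\mu(C)\leq k$. If $C$ is derived from $C'$ and $C''$, then
$\mu(C)\leq\mu(C')+\mu(C'')$.

We claim that if $1\leq\mu(C)\leq\delta n$, then $T=T(C)$ meets $X_\sigma$ and has
at least $\mu(C)/2$ rigid variables. Let $S$ be a smallest set excluding $C$. By
Lemma 1(b), at least half of the $j\in S$ lie in at most $\ell/20$ constraints with
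another member of $S$. Take such a $j$. By minimality, some $x\in T\cap X_\sigma$
satisfies all constraints inside $(A\cup S)\setminus\{j\}$. Let $\tau$ be the part
of $x$ on that set. Since $A$ is sparse, $\deg_j(\tau)\leq\ell/20+\ell/20$, so
$\tau$ is admissible for $j$. If $j$ were flexible, we could replace $x_j$ by a
value in $T_j\cap D_j\cap N_j(\tau)$. The result would lie in $T\cap X_\sigma$ and
satisfy all constraints inside $A\cup S$, which is impossible. This proves the claim.

The box of the empty clause is $[d]^n$, which has no rigid variables. In
particular, every $D_j$ is nonempty, and so is $X_\sigma$. As $\sigma$ is
consistent, the empty clause has $\mu\geq1$, and by the claim it has
$\mu>\delta n$. The first clause of the refutation with $\mu>\delta n/2$ is not
initial, so it has $\mu\leq\delta n$. The claim applies to this clause. \done

We now choose the sets $D_j$. For a box $T$, put $W_j=T_j$ if $|T_j|\geq d/2$, and
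$W_j=[d]\setminus T_j$ otherwise. Call $j$ {\it regular} in $T$ if
\begin{equation}\label{regular}
|W_j\cap D_j\cap N_j(\tau)|\geq\tfrac14\,q^{\deg_j(\tau)}\sqrt d
\end{equation}
for every $\tau$ admissible for $j$.

\stmt{Lemma 4} There is a constant $c_1>0$ such that, for every family of at most
$e^{c_1n}$ boxes, there are sets $D_1,\ldots,D_n$ with the following properties.

(i) For every $j$ and every $\tau$ admissible for $j$,
\[
\tfrac12\,q^{\deg_j(\tau)}\sqrt d\leq|D_j\cap N_j(\tau)|\leq2q^{\deg_j(\tau)}\sqrt d.
\]

(ii) In each box of the family, fewer than $\delta n/8$ variables are not regular.

\pf Keep each pair $(j,a)$ independently with probability $d^{-1/2}$, and let $D_j$
be the set of values kept for $j$. If $\deg_j(\tau)\leq\ell/10$, then
$q^{\deg_j(\tau)}\sqrt d\geq d^{2/5}$. By Lemma 2(a), the mean of
$|D_j\cap N_j(\tau)|$ is between $3/4$ and $5/4$ times $q^{\deg_j(\tau)}\sqrt d$.
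So by (\ref{chernoff}), property (i) fails with probability at most
$n\exp(O(\ln^2n)-\Omega(d^{2/5}))=o(1)$.

Now fix a box $T$. Since $|W_j|\geq d/2$, we can apply Lemma 2(b) to $j$, the empty
assignment and $W_j$. This gives a set $Q_j$ of at most $d^{1/10}\ln^4n$ pairs,
which does not depend on the random choices. If $j$ is not regular, then one of the
following events occurs:
\begin{itemize}
\item[$E_j$:] some pair of $Q_j$ is kept;
\item[$F_j$:] inequality (\ref{regular}) fails for some $\tau$, with arbitrary
values in $[d]$, that does not assign $j$, is disjoint from $Q_j$ and has
$\deg_j(\tau)\leq\ell/10$.
\end{itemize}

For $\tau$ as in $F_j$, we have $|W_j\cap N_j(\tau)|\geq\frac38q^{\deg_j(\tau)}d$.
Hence
\[
\Pr[F_j]\leq\exp(O(\ln^2n)-\Omega(d^{2/5}))\leq1/n.
\]
The event $F_j$ depends only on $D_j$, so these events are independent. The
probability that at least $\delta n/16$ of them occur is at most
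$2^nn^{-\delta n/16}$.

A pair $(i,a)$ can belong to $Q_j$ only if $j$ is a neighbour of $i$. So if at least
$\delta n/16$ of the events $E_j$ occur, then at least $u=\delta n/(16\Delta)$ pairs
of $\bigcup_jQ_j$ are kept. The number of such pairs kept is binomial with mean at
most $nd^{-2/5}\ln^4n$. By (\ref{chernoff}), it reaches $u$ with probability at most
\[
\left(\frac{e\,n\,d^{-2/5}\ln^4n}{u}\right)^{u}\leq d^{-u/3}
=\exp\left(-\frac{\alpha\delta}{48K}\,n\right).
\]
With $c_1=\alpha\delta/(100K)$, a union bound over the family shows that (ii) also
fails with probability $o(1)$. \done

Call $j$ {\it narrow} in $T$ if it is regular in $T$ and $|T_j|<d/2$.

\stmt{Lemma 5} There is a constant $c_2>0$ with the following property. Suppose that
$D_1,\ldots,D_n$ satisfy Lemma 4(i). For every family of at most $e^{c_2n}$ boxes,
each having at least $\delta n/8$ narrow variables, there is a restriction $\sigma$
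such that $X_\sigma$ meets none of the boxes.

\pf Put each variable into $A$ independently with a small constant probability
$\theta$. By (\ref{chernoff}), a given variable has at least $\ell/40$ neighbours in
$A$ with probability at most $(40e\theta\Delta/\ell)^{\ell/40}$. We choose $\theta$
so that this is at most $n^{-2}$. Two variables share at most two constraints, so
$A$ is sparse with probability $1-o(1)$.

Reveal $A$ in the order $j=1,\ldots,n$, and build $\sigma$ at the same time. When
$j\in A$ and the current $\sigma$ is admissible for $j$, choose $\sigma(j)$
uniformly from $D_j\cap N_j(\sigma)$, which is nonempty by (i). When $j\in A$ and
$\sigma$ is not admissible, the construction fails. If $A$ is sparse, the
construction does not fail and produces a restriction.

Let $j$ be narrow in a box $T$. By (\ref{regular}) and (i), for every admissible
$\sigma$ at least $1/8$ of the values in $D_j\cap N_j(\sigma)$ lie outside $T_j$.
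So, given any history without failure, step $j$ either fails or assigns a value
outside $T_j$ with probability at least $\theta/8$. The probability that the
construction succeeds and $X_\sigma$ meets $T$ is therefore at most
$(1-\theta/8)^{\delta n/8}\leq e^{-\theta\delta n/64}$. Take
$c_2=\theta\delta/100$ and apply a union bound. \done

{\bf Proof of Theorem 3:} Let $c=\min\{c_1,c_2\}$, and suppose that a local encoding
has a refutation with fewer than $2^{cn}$ clauses. Apply Lemma 4 to the boxes of
these clauses. Then apply Lemma 5 to those boxes that have at least $\delta n/8$
narrow variables, and let $\sigma$ be the resulting restriction.

By Lemma 4(i), every variable is flexible in $[d]^n$. So Lemma 3 gives a clause
whose box $T$ meets $X_\sigma$ and has at least $\delta n/4$ rigid variables. By
Lemma 4(ii), more than $\delta n/8$ of these are regular. A regular variable with
$|T_j|\geq d/2$ is flexible by (\ref{regular}), so all these variables are narrow.
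This contradicts the choice of $\sigma$. \done

\heading{4. Optimal Lower Bounds for the Log Encoding}
In the log encoding, each factor of a box comes from a subcube, and there are only
polynomially many subcubes. Exceptional pairs then do not arise, as in the binary
clique formulas of [10], and Lemma 3 gives a stronger bound.

\stmt{Theorem 4} For all $k,\alpha,r,p$, almost surely every resolution refutation
of the log encoding of a random instance of Model RB/RD has size $d^{\Omega(n)}$.

\smallskip
The log encoding has $nb$ variables, so whenever it is unsatisfiable it has a
refutation of size $2^{nb+1}$. For $\rho>1$, its resolution complexity is therefore
almost surely $2^{\Theta(n\log n)}$. The proof uses the size-width relation for
general resolution.

\stmt{Theorem 5} (Ben-Sasson and Wigderson [4]) Let $F$ be a CNF formula with $v$
variables and clauses of width at most $w_0$. If every refutation of $F$ contains a
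clause of width at least $w\geq w_0$, then every refutation of $F$ has size
$\exp(\Omega((w-w_0)^2/v))$.

\smallskip
{\bf Proof of Theorem 4:} Let $b'=\lfloor\log_2d\rfloor$, and let every $D_j$ be
$\{0,\ldots,2^{b'}-1\}$. Let $\mathcal W$ consist of $[d]$ and all subsets of $D_j$
obtained by fixing at most $b'/2$ of the $b'$ low-order bits. There are at most
$3^{b'}+1=n^{O(1)}$ such sets, and each has size at least $d^{1/3}$. By Lemma 2(a),
almost surely each of them meets $N_j(\tau)$ whenever $\tau$ is admissible for $j$.
In particular, every variable is flexible in $[d]^n$.

Apply Lemma 3 with the empty restriction. Every refutation contains a clause $C$
whose box $T$ meets $D_1\times\cdots\times D_n$ and has at least $\delta n/4$ rigid
variables. If $C$ mentions at most $b'/2$ bits of $j$, then the nonempty set
$T_j\cap D_j$ belongs to $\mathcal W$, and $j$ is flexible. Hence $C$ has width at
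least $\delta nb'/8$. Theorem 5 with $v=nb$ and $w_0=kb$ gives size
$\exp(\Omega(nb))$. \done

\heading{5. The Exact Exponent of Tree-like Resolution}
We now return to the quantity studied in [18]. For $\rho>1/k$, put
\[
y_*=(k\rho)^{-1/(k-1)},\qquad
\gamma=\max_{0\leq y\leq1}\,(y-\rho y^k)=\left(1-\frac1k\right)y_*.
\]

\stmt{Theorem 6} Let $P$ be a random instance of Model RB/RD with $\rho>1/k$, and
let $\zeta>0$ be a constant. Almost surely, either $P$ is satisfiable or the minimum
size $S_T(P)$ of a tree-like refutation of its direct encoding satisfies
\[
d^{(\gamma-\zeta)n}\leq S_T(P)\leq d^{(\gamma+\zeta)n}.
\]
In particular, $S_T(P)=d^{(\gamma+o(1))n}$ almost surely when $r>r_{cr}$.

\smallskip
The upper bound is a routine count of the nodes of a backtracking tree, of the kind
carried out in [17].

{\bf Proof of the upper bound:} Let $Z_s$ be the number of consistent assignments to
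the variables $1,\ldots,s$. Given scopes satisfying Lemma 1(c), in both models
\[
E[Z_s]=d^sq^{m(\{1,\ldots,s\})}=d^{\,n(s/n-\rho(s/n)^k)+o(n)}\leq d^{(\gamma+o(1))n}.
\]
By Markov's inequality, almost surely $\sum_sZ_s\leq d^{(\gamma+o(1))n}$.

Suppose that $P$ is unsatisfiable. For an assignment $\tau$ to $1,\ldots,s$, let
$C_\tau=\bigvee_{i\leq s}\neg z_{i,\tau(i)}$. If $\tau$ is inconsistent, then
$C_\tau$ contains a conflict clause. If $\tau$ is consistent, then $s<n$. In that
case a subclause of $C_\tau$ follows in at most $d$ steps from the domain clause of
$s+1$ and subclauses of the $d$ clauses $C_{\tau\cup\{(s+1,a)\}}$. Starting from
$\tau=\emptyset$, this recursion gives a tree-like refutation of size
$O(d\sum_sZ_s)$. \done

For the lower bound, we read a tree-like refutation from the root as a decision
tree. Each inner node queries a variable $z_{j,a}$, and the answers on the path to a
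leaf falsify an initial clause. We will define a random walk down this tree that
stops before any leaf, and that stops at each node with very small probability. This
is a probabilistic form of the Prover--Delayer games of [15, 5]. It is combined with
a closure step, a device also used against DPLL algorithms in [1]. To obtain the
exact exponent, we must keep the number of available values of each variable close
to its expected value until almost $y_*n$ variables have been assigned.

Fix constants $0<y<y_*$ and $\varepsilon>0$ with $k\rho y^{k-1}<1-5\varepsilon$.
Then fix $0<\eta<q^2/3$ so small that
\begin{equation}\label{eta}
(1-3\eta/q^2)^{\Delta}\geq d^{-\varepsilon}.
\end{equation}
This is possible because $\Delta=O(\ln d)$. Assume that $P$ satisfies Lemma 1 with
$\beta=\varepsilon$, and Lemma 2(b) with this $\eta$ and $L=2$.

The walk maintains a consistent partial assignment $\sigma$, initially empty. For
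each unassigned $j$, it maintains a set $V_j\subseteq N_j(\sigma)$ of available
values, initially $[d]$. To {\it assign} a variable $i$ means to add to $\sigma$ a
pair $(i,a)$ with $a\in V_i$, and then to replace $V_j$ by $V_j\cap N_j(\sigma)$ for
every unassigned neighbour $j$ of $i$. The walk follows three rules.

\stmt{Epochs.} An epoch of an unassigned variable $j$ begins at the start of the
walk, and again whenever a neighbour of $j$ has just been assigned. At that moment
we record $W_j=V_j$ and $R_j=\lceil\eta|W_j|\rceil$. We let $Q_j$ be the set given
by Lemma 2(b) for $j$, $\sigma$ and $W_j$. Once this has been done for all epochs
beginning at that moment, we delete $a$ from $V_i$ for every $(i,a)\in Q_j$ with $i$
unassigned.

\stmt{Queries.} Let $z_{j,a}$ be queried. If $j$ is assigned, the answer is 1
exactly when $\sigma(j)=a$. If $j$ is unassigned and $a\notin V_j$, the answer is 0.
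Otherwise the query is a {\it trial}. The $t$th trial of $j$ in its current epoch is
answered 1 with probability $1/(R_j-t+1)$. If the answer is 0, we delete $a$ from
$V_j$. If it is 1, we assign $a$ to $j$, call $j$ {\it chosen}, and perform a
closure step.

\stmt{Closure.} Let $U'$ be the set of assigned variables, and start with
$J=\emptyset$. As long as some $i\notin U'\cup J$ has
$\deg_i(U'\cup J)>(1-4\varepsilon)\ell$, add it to $J$. Then order $J$ so that each
member lies in at most $\varepsilon\ell$ constraints containing an earlier member.
In this order, assign to each member its least available value. These variables are
called {\it forced}.

\smallskip
The walk stops when $\lfloor yn\rfloor$ variables have been chosen. All choices
other than the answers to trials are made by fixed deterministic rules. The next two
lemmas are proved by induction along the walk, and together they show that it is
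well defined.

\stmt{Lemma 6} The total number of forced variables is $o(n)$, and the required
order of $J$ always exists. At all times, every unassigned $j$ has
$\deg_j(\sigma)\leq(1-2\varepsilon)\ell$.

\pf Let $f=\lceil n/\ln^{1/8}n\rceil$. Suppose that at some moment the set $F$ of
all variables ever added to $J$, over all closure steps, reaches size $f$. Let $U$
consist of $F$ and the variables chosen so far. Then $|U|\leq yn+f$, and every
$i\in F$ has $\deg_i(U)>(1-4\varepsilon)\ell$. But Lemma 1(c) gives
\[
\sum_{i\in F}\deg_i(U)\leq\left(k\rho y^{k-1}+o(1)\right)\ell f+O(n\ln^{3/4}n)
\leq(1-5\varepsilon+o(1))\ell f,
\]
a contradiction. So fewer than $f$ variables are ever added.

Thus Lemma 1(b) applies to every subset of $J$. Repeatedly remove a member that lies
in at most $\varepsilon\ell$ constraints with another remaining member. The reverse
of the order of removal is as required.

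At the start of the walk and after each closure step, all unassigned variables have
$\deg_j(\sigma)\leq(1-4\varepsilon)\ell$. During the next closure step, this bound
remains true for the unassigned variables outside $J$, by the definition of $J$. A
member of $J$ waiting for its value gains at most two constraints from the variable
just chosen, and at most $\varepsilon\ell$ more from earlier members of $J$. Its
degree is therefore at most $(1-3\varepsilon)\ell+2\leq(1-2\varepsilon)\ell$. \done

\stmt{Lemma 7} In every epoch of $j$, we have
$|W_j|\geq d^{1-\varepsilon}q^{\deg_j(\sigma)}\geq d^{\varepsilon}$, and $V_j$ stays
nonempty.

\pf We show that after $h$ neighbours of $j$ have been assigned,
\begin{equation}\label{size}
|W_j|\geq(1-3\eta/q^2)^{h}\,q^{\deg_j(\sigma)}\,d.
\end{equation}
Since $h\leq\Delta$, the stated bounds on $|W_j|$ then follow from (\ref{eta}) and
Lemma 6. In particular, $W_j$ is large enough for Lemma 2(b).

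For $h=0$, we have $W_j=[d]$. Suppose that (\ref{size}) holds in the current epoch.
At most $R_j-1\leq\eta|W_j|$ trials of $j$ are answered 0 in this epoch. The variable
$j$ has at most $\Delta$ neighbours, each with at most $\Delta+1$ epochs. So, over
the whole walk, the sets $Q_i$ delete at most
$\Delta(\Delta+1)q^{-2}\ln^4n\leq\eta d^{\varepsilon}\leq\eta|W_j|$ values from
$V_j$. In total, at most $2\eta|W_j|<|W_j|$ values are deleted during the epoch, and
$V_j$ stays nonempty.

Suppose that the epoch ends because a neighbour $i$ is assigned the value $a$. Then
$(i,a)\notin Q_j$, since the pairs of $Q_j$ were made unavailable when the epoch
began. No other neighbour of $j$ has been assigned during the epoch. So
$\deg_j(\sigma)$ increases by some $s\leq2$, by Lemma 1(a). By Lemma 2(b), at least
$(1-\eta)q^s|W_j|$ values of $W_j$ satisfy the $s$ new constraints. The next set
$W_j$ therefore has size at least
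\[
(1-\eta)q^s|W_j|-2\eta|W_j|\geq(1-3\eta/q^2)\,q^s|W_j|.
\]
This proves (\ref{size}) for $h+1$. \done

{\bf Proof of the lower bound in Theorem 6:} If $z_{j,a}$ has been answered 1, then
$(j,a)\in\sigma$. If it has been answered 0, then $(j,a)$ is not in $\sigma$ and
will never be added to it. So repeated queries receive the same answer. As $\sigma$
is a consistent assignment, no conflict clause or at-most-one clause is falsified.
For each $j$, the value $\sigma(j)$, or any value in the nonempty set $V_j$ if $j$
is unassigned, has not been answered 0. So no domain clause is falsified either.
Hence the walk never reaches a leaf, and it stops at some node after choosing
$\lfloor yn\rfloor$ variables.

Fix a node at which the walk can stop. The path to this node determines all the
answers, and so it determines the entire history. If $j$ is chosen at the $t$th
trial of an epoch, then the trials of $j$ in that epoch contribute the factor
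\[
\frac{R_j-1}{R_j}\cdot\frac{R_j-2}{R_j-1}\cdots\frac{R_j-t+1}{R_j-t+2}
\cdot\frac1{R_j-t+1}=\frac1{R_j}
\]
to the probability of the path. All other trials contribute factors of at most 1.

Let $g_j$ be the value of $\deg_j(\sigma)$ when $j$ is chosen. By Lemma 7,
$R_j\geq\eta d^{1-\varepsilon}q^{g_j}$ at that time. Let $U$ be the final domain of
$\sigma$. By Lemma 6, $|U|=yn+o(n)$. A constraint inside $U$ is counted by at most
one $g_j$, that of its last assigned variable. So Lemma 1(c) gives
\[
\sum_{j\text{ chosen}}g_j\leq m(U)=(\rho y^k+o(1))\ell n.
\]
The probability of stopping at the given node is thus at most
\[
\left(\eta d^{1-\varepsilon}\right)^{-\lfloor yn\rfloor}q^{-m(U)}
=d^{-((1-\varepsilon)y-\rho y^k+o(1))n},
\]
where the error term is uniform over the nodes. These probabilities sum to 1, so the
tree has at least $d^{((1-\varepsilon)y-\rho y^k-o(1))n}$ nodes. Taking $y$ close to
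$y_*$, and then $\varepsilon$ small, makes the exponent larger than
$(\gamma-\zeta)n$. \done

\heading{6. Conclusions}
We have shown that Model RB/RD needs resolution refutations of size $2^{\Omega(n)}$
for all values of the parameters and in all local encodings. The hardness found in
[18] therefore applies to every solver whose runs on such an encoding translate
efficiently into resolution, including solvers with clause learning and restarts.
For the log encoding, the complexity is $2^{\Theta(n\log n)}$.

For tree-like resolution in the direct encoding, the exponent is now known exactly,
just as the threshold is. It is attained by plain backtracking in a fixed order, so
no branching heuristic can improve it. The formula for $\gamma$ also agrees with the
observation that the hardest instances lie at the threshold. On the unsatisfiable
side, $\gamma$ is strictly decreasing in $r$, and it tends to $(1-1/k)k^{-1/(k-1)}$
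as $r$ decreases to $r_{cr}$. This limit is $1/4$ for $k=2$. It is less than 1 for
every $k$, and it tends to 1 as $k$ grows.

One gap remains. For general resolution in the direct encoding, our bounds are
$2^{\Omega(n)}$ from below and $d^{(\gamma+o(1))n}$ from above. We have not proved a
lower bound of the form $d^{\Omega(n)}$ in this case. The restriction of Lemma 5
cannot give one, because it leaves any given set of variables untouched with
probability $e^{-O(n)}$. The question is analogous to the problem of proving optimal
general resolution bounds for cliques in random graphs [2, 14].

\heading{References}
{\small
\begin{enumerate}
\item M. Alekhnovich, E.A. Hirsch and D. Itsykson. Exponential lower bounds for the
running time of DPLL algorithms on satisfiable formulas. {\it Journal of Automated
Reasoning}, 35:51--72, 2005.

\item A. Atserias, I. Bonacina, S.F. de Rezende, M. Lauria, J. Nordstr\"om and
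A. Razborov. Clique is hard on average for regular resolution. {\it Journal of the
ACM}, 68(4), Article 23, 2021.

\item P. Beame and T. Pitassi. Simplified and improved resolution lower bounds. In:
{\it Proc. FOCS 1996}, pp.274--282.

\item E. Ben-Sasson and A. Wigderson. Short proofs are narrow -- resolution made
simple. {\it Journal of the ACM}, 48(2):149--169, 2001.

\item O. Beyersdorff, N. Galesi and M. Lauria. Parameterized complexity of DPLL
search procedures. {\it ACM Transactions on Computational Logic}, 14(3), 2013.

\item M.C. Chavrimootoo, Y. He, M. Kotler-Berkowitz, H. Liuson and Z. Nie.
Evaluating the claims of ``SAT requires exhaustive search''. arXiv:2312.02071, 2023.

\item V. Chv\'atal and E. Szemer\'edi. Many hard examples for resolution.
{\it Journal of the ACM}, 35(4):759--768, 1988.

\item W. Fang, X. Li, J. Liu, J. Luo, Y. Tong and K. Xu. Self-referential $K$-SAT
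and the finite analogue of G\"odel's incompleteness theorem. arXiv:2607.01671, 2026.

\item A. Frieze and M. Molloy. The satisfiability threshold for randomly generated
binary constraint satisfaction problems. {\it Random Structures and Algorithms},
28(3):323--339, 2006.

\item M. Lauria, P. Pudl\'ak, V. R\"odl and N. Thapen. The complexity of proving
that a graph is Ramsey. {\it Combinatorica}, 37(2):253--268, 2017.

\item L. Li, T. Liu and K. Xu. Exact phase transition of backtrack-free search with
implications on the power of greedy algorithms. arXiv:0811.3055, 2008.

\item D. Mitchell. Resolution complexity of random constraints. In: {\it Proc. CP
2002}, LNCS 2470, pp.295--309.

\item M. Molloy and M.R. Salavatipour. The resolution complexity of random
constraint satisfaction problems. {\it SIAM Journal on Computing}, 37(3):895--922,
2007.

\item S. Pang. Large clique is hard on average for resolution. ECCC Report
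TR19-068, 2019, revised 2021.

\item P. Pudl\'ak and R. Impagliazzo. A lower bound for DLL algorithms for $k$-SAT.
In: {\it Proc. SODA 2000}, pp.128--136.

\item K. Xu and W. Li. Exact phase transitions in random constraint satisfaction
problems. {\it Journal of Artificial Intelligence Research}, 12:93--103, 2000.

\item K. Xu and W. Li. An average analysis of backtracking on random constraint
satisfaction problems. arXiv:cs/0005011, 2000.

\item K. Xu and W. Li. Many hard examples in exact phase transitions.
{\it Theoretical Computer Science}, 355(3):291--302, 2006. Preliminary version:
arXiv:cs/0302001, 2003.

\item K. Xu and G. Zhou. SAT requires exhaustive search. arXiv:2302.09512, 2023.
\end{enumerate}
}

\heading{Appendix}
It remains to prove Lemma 2 for Model RB. Fix scopes satisfying Lemma 1(a), and fix
a variable $j$. Let $B_j$ be the event that part (a) or part (b) of Lemma 2 fails
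for $j$. This event depends only on the incompatible tuples of the at most $\Delta$
constraints containing $j$.

In Model RD, the number of incompatible tuples of a constraint is binomial with
parameters $d^k$ and $p$. The integer $pd^k$ is a most likely value of this
distribution, so it has probability at least $1/(d^k+1)$. Conditioned on this value,
the constraint is distributed exactly as in Model RB. The constraints are
independent, and hence
\[
{\Pr}_{\rm RB}[B_j]\leq(d^k+1)^{\Delta}\,{\Pr}_{\rm RD}[B_j]
\leq\exp\left(O(\ln^2n)-\Omega(\ln^5n)\right)=o(1/n).
\]
A union bound over the $n$ variables completes the proof.

\end{document}
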